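\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Le}{\mathbb{L}^e_h}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\newcommand{\te}{\tilde\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\title[Variational error analysis for degenerate systems]
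{On variational error analysis for degenerate and constrained systems on Lie
groupoids: sharp orders and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Exact discrete Lagrangian, variational error analysis, Lie groupoids,
higher-order Lagrangians, vakonomic mechanics, order barriers}
\subjclass[2020]{22A22, 53D17, 65P10, 70G45}

\begin{abstract}
In this paper, we extend variational error analysis on Lie groupoids from
regular Lagrangians to arbitrary Hamiltonians, so that higher-order,
sub-Riemannian and vakonomic problems are covered. For a consistent discrete
system, the order of the integrator is the order with which the end points and
the action of the extremals are approximated. Suppose that the inverse
derivative of the exponential map has a pole of order $\kappa$ at step size
zero. Then the order theorem holds for all discrete Lagrangians of order $r$ if
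and only if $r\geq\kappa$. Regular Lagrangians have $\kappa=1$. For convex
Hamiltonians of controllability index $k$, the optimal threshold is $2k-1$ at
generic points and $3k-2$ in general. We also find the exact order barrier
imposed by a discrete constraint submanifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A variational integrator is obtained by replacing the action of a mechanical
system by a finite sum and looking for the critical points of that sum. The
resulting methods preserve symplectic or Poisson structures and momentum maps
(see Marsden, West \cite{MW}). The construction makes sense on any Lie groupoid
$G$, and it then treats unreduced and reduced equations together (see Weinstein
\cite{We} and Marrero et al \cite{MMM06}).

The accuracy of such a method is usually read from a single function. If the
discrete Lagrangian agrees with the exact discrete Lagrangian up to
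$O(h^{r+1})$, where $h$ is the step size, then the integrator has order $r$.
For regular Lagrangians on a tangent bundle this was stated in \cite{MW}, and
the proof was completed by Patrick, Cuell \cite{PC}. Marrero, Mart\'in de Diego
and Mart\'inez \cite[Theorem 5.7]{MMM} extended it to regular Lagrangians on the
Lie algebroid $AG$ (see also \cite{MMM21}). Later versions allow external forces
(Mart\'in de Diego, Sato \cite{MS}, Fern\'andez et al \cite{FGG}), holonomic
constraints (Duruisseaux, Leok \cite{DL}) and time dependence on Lie groups
(Colombo et al \cite{CEMSZ}). In all of them the velocity Hessian is
nondegenerate.

This excludes higher-order Lagrangians, sub-Riemannian geodesics and vakonomic
systems, whose Hamiltonians are degenerate in the momenta. Degenerate
Hamiltonians can be handled with generating functions of mixed type, which are
smooth at $h=0$ (see Schmitt, Leok \cite{SL} and Cosserat \cite{Co}), but those
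results do not compare discrete Lagrangians. For second order Lagrangians such a
comparison is discussed by Colombo et al \cite[Section 4.1]{CFM}. The vakonomic
case is left as a problem in \cite[Section 6]{MMM}.

In our paper, the starting point is an arbitrary Hamiltonian $H$ on $A^*G$. Its
extremals have an end point $\exp_h(\mu)\in G$ and an action $S^e_h(\mu)$, even
when no exact discrete Lagrangian exists. In Theorem \ref{main} we prove that a
consistent discrete system which approximates these two quantities up to
$O(h^{r+1})$ has order $r$. We also obtain the leading error term and a
converse. The proof uses the classical Hamilton-Jacobi principle that a
variation of a generating function acts as a Hamiltonian. It is arranged so that
$\exp_h$ is never inverted.

Next, we ask whether the consistency hypothesis can be removed. Suppose that the
exact discrete Lagrangian
\[
\Le=S^e_h\circ\exp_h^{-1}
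\]
exists and that $(T\exp_h)^{-1}$ has a pole of order $\kappa$ at $h=0$. Theorem
\ref{threshold} shows that it can be removed if $r\geq\kappa$ and that, for
every such $H$, it cannot if $r<\kappa$. The case $\kappa=1$ contains the
theorem of \cite{MMM}. The restriction has practical consequences. For
$L=\frac12\ddot q^2$, where $\kappa=3$, we exhibit a regular discrete Lagrangian
of order two whose integrator converges to the wrong flow.

For fiberwise convex Hamiltonians we compute the threshold from a
controllability index $k$. It is $2k-1$ at generic points and $3k-2$ in general,
and neither number can be lowered (Theorem \ref{convex-order}). The index and
the Gramian which we use are adapted from the theory of geodesic flags and
Jacobi curves of Agrachev, Barilari, Rizzi \cite{ABR}, where the smoothness of
the value function near ample extremals of affine control systems is also
proved. Here we need, in addition, estimates which are uniform in the extremal.

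Finally, Theorem \ref{barrier} gives the largest codimension that a discrete
constraint submanifold can have in a method of prescribed order. In particular,
for nonintegrable linear constraints, the discrete vakonomic system proposed in
\cite[Section 6]{MMM} cannot have order greater than two.

Section \ref{sec2} describes continuous and discrete systems on the cotangent
groupoid. Section \ref{sec3} contains the convexity theorems, and Section
\ref{sec4} the error analysis and the examples. An appendix constructs the
methods which attain the order barrier.

\section{Continuous and discrete Mechanics on the cotangent groupoid}\label{sec2}

Let $G\rightrightarrows M$ be a Lie groupoid with source $\alpha$, target
$\beta$ and identity map $\varepsilon$. We follow the conventions of \cite{MMM}.
Our results are local near a point $\mu_0\in A^*G$, so a local groupoid
suffices. We denote by $U$ a coordinate ball centered at $\mu_0$, which we shrink
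when necessary, independently of $h$. The step size $h>0$ is small. Differences
and $C^j$ norms are taken in charts.

A family of maps $f_h$ on $U$ is a \emph{smooth family} if
$(h,\mu)\mapsto f_h(\mu)$ is smooth up to $h=0$. Estimates $O(h^m)$ are uniform.
By Taylor's formula, a smooth family which is $O(h^m)$ is $h^m$ times a smooth
family. This is the approximation order of \cite{MMM,PC}.

\subsection{Continuous Hamiltonian systems}

Let $\pi:T^*G\to G$ be the projection, $\theta$ the Liouville form and
$\omega=-d\theta$. Hamiltonian vector fields are defined by $i_{X_f}\omega=df$.
The source and target $\ta,\tb:T^*G\to A^*G$ of the cotangent groupoid are
\[
\langle\ta(\lambda),X\rangle=\langle\lambda,\overrightarrow X\rangle,\qquad
\langle\tb(\lambda),X\rangle=\langle\lambda,\overleftarrow X\rangle,\qquad
X\in\Gamma(AG),
\]
where $\overrightarrow X$ and $\overleftarrow X$ are the right- and
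left-invariant vector fields. The identity map $\te$ identifies $A^*G$ with the
conormal bundle of $\varepsilon(M)$. We will use the following standard facts
(see \cite{CDW,MMS}): $\te$ is a Lagrangian embedding, $\te^*\theta=0$,
$\ta\circ\te=\tb\circ\te=\mathrm{id}$, the map $\tb$ is Poisson, and functions
of $\ta$ Poisson commute with functions of $\tb$. Thus, for a function $K$ on
$A^*G$, the vector field $K^\sharp=X_{K\circ\tb}\circ\te$ along $\te$ satisfies
\begin{equation}\label{sharp}
T\ta(K^\sharp)=0,\qquad \omega(K^\sharp,T\te(v))=dK(v),\qquad
T\tb(K^\sharp)=X_K.
\end{equation}

Now, let $H$ be any smooth function on $A^*G$, with Hamiltonian flow $\Phi^H$
and fiber derivative $\mathcal FH$. Put $\cH=H\circ\tb$ and
\[
\lambda^e_h=\Phi^{\cH}_h\circ\te,\qquad \exp_h=\pi\circ\lambda^e_h,\qquad
S^e_h=\int_0^h\big(\langle\,\cdot\,,\mathcal FH\rangle-H\big)\circ\Phi^H_t\,dt .
\]
Since $\mathcal L_{X_\cH}\theta=d(\theta(X_\cH)-\cH)$ and $\tb$ is fiberwise
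linear, we have
\begin{equation}\label{exact}
\ta\circ\lambda^e_h=\mathrm{id},\qquad \tb\circ\lambda^e_h=\Phi^H_h,\qquad
(\lambda^e_h)^*\theta=dS^e_h .
\end{equation}
If $\exp_h$ is a diffeomorphism of $U$ onto an open set, the \emph{exact
discrete Lagrangian} is $\Le=S^e_h\circ\exp_h^{-1}$. By \eqref{exact},
$d\Le\circ\exp_h=\lambda^e_h$. When $H$ comes from a regular Lagrangian $L$, the
map $\exp_h\circ\mathcal FL$ and the function $\Le$ are those of \cite{MMM}.

\subsection{Discrete systems}

A \emph{discrete system} is a family of smooth maps $\lambda_h:U\to T^*G$ and
$S_h:U\to\R$ with $\lambda_h^*\theta=dS_h$. We always choose the additive
constant so that $S_h(\mu_0)=S^e_h(\mu_0)$. There are two basic examples.
\begin{enumerate}
\item A discrete Lagrangian $L_h$ on $G$ gives $\lambda_h=dL_h\circ\exp_h$ and
$S_h=L_h\circ\exp_h$. Its discrete Legendre transformations are
$\F^-L_h=\ta\circ dL_h$ and $\F^+L_h=\tb\circ dL_h$. It is \emph{regular} if
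$\F^-L_h$ is a local diffeomorphism, and its Lagrangian evolution operator is
then $F_{L_h}=(\F^-L_h)^{-1}\circ\F^+L_h$.
\item A discrete Lagrangian $L_h$ on a constraint submanifold $\cN_h\subset G$
generates the Lagrangian submanifold
\[
\Sigma_h=\{\lambda\in T^*G|_{\cN_h}\;\mid\;\lambda|_{T\cN_h}=dL_h\}
\]
(see \cite{MMS}). Any map $\lambda_h:U\to\Sigma_h$ gives a discrete system, with
$S_h=L_h\circ\pi\circ\lambda_h$.
\end{enumerate}

\begin{definition}
A discrete system is \emph{consistent} if $\|\lambda_h-\te\|_{C^1}\to0$. It has
\emph{variational order $r$} if
\[
\|\pi\circ\lambda_h-\exp_h\|_{C^1}+\|S_h-S^e_h\|_{C^1}=O(h^{r+1}).
\]
Where $\varphi_h=\ta\circ\lambda_h$ is invertible, its \emph{integrator} is
$\Lambda_h=\lambda_h\circ\varphi_h^{-1}$. The integrator has \emph{order $r$} if
$\Lambda_h=\lambda^e_h+O(h^{r+1})$.
\end{definition}

The integrator determines the discrete Hamiltonian evolution operator
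$\tilde F_h=\tb\circ\Lambda_h$ and the increment $\pi\circ\Lambda_h\in G$ used in
the reconstruction. For a pair groupoid it is simply the graph of $\tilde F_h$.
Order $r$ implies $\tilde F_h=\Phi^H_h+O(h^{r+1})$. Note that variational order
involves only end points and action, and says nothing directly about momenta.

\section{Convexity theorems for degenerate Hamiltonians}\label{sec3}

\subsection{The derivative of the exponential map}

Take coordinates $(x,y)$ on $G$ with $\alpha(x,y)=x$ and $\varepsilon(x)=(x,0)$.
They induce coordinates $(x,y,u,p)$ on $T^*G$ and $(x,p)$ on $A^*G$, and
$\te(x,p)=(x,0,0,p)$. Left-invariant vector fields are tangent to the
$\alpha$-fibers, so $\cH$ does not depend on $u$. Thus $x$ is a parameter and
\[
\dot y=\cH_p,\qquad\dot p=-\cH_y .
\]
Let $(y_t,p_t)$ be the solution starting at $(0,p)$, so that
$\exp_h(x,p)=(x,y_h)$. Let
$\left(\begin{smallmatrix}\sA&\sB\\ \sC&\sD\end{smallmatrix}\right)$ be the
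derivative of $(y_t,p_t)$ with respect to the initial values of $(y,p)$. This
matrix is symplectic and equal to $I+O(t)$.

\begin{lemma}\label{gramian}
Put $R(t)=\sA^{-1}\cH_{pp}\sA^{-T}$ and $W_h=\int_0^hR(t)\,dt$. Then, at time
$h$,
\[
\sB=\sA W_h,\qquad \sD^T\sB=W_h+W_h\sA^T\sC W_h .
\]
\end{lemma}

\begin{proof}
We have $\dot\sA=\cH_{py}\sA+\cH_{pp}\sC$ and $\dot\sB=\cH_{py}\sB+\cH_{pp}\sD$,
where $\cH_{py}=\partial_y\cH_p$. The symplectic identities give
$\sD-\sC\sA^{-1}\sB=\sA^{-T}$. Hence the derivative of $\sA^{-1}\sB$ is $R$. The
second formula follows from $\sD^T\sA=I+\sB^T\sC$.
\end{proof}

Consequently, where $W_h$ is invertible,
\begin{equation}\label{J}
J_h:=(T\exp_h)^{-1}=
\begin{pmatrix}I&0\\-W_h^{-1}\sA^{-1}\partial_xy_h&W_h^{-1}\sA^{-1}\end{pmatrix},
\qquad\partial_xy_h=O(h).
\end{equation}

\begin{definition}
$H$ has \emph{pole order} $\kappa\geq1$ at $\mu_0$ if $\exp_h$ is a
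diffeomorphism of $U$ onto an open set for all small $h$, and $h^\kappa J_h$ is a
smooth family which does not vanish at $(0,\mu_0)$.
\end{definition}

If $H$ comes from a regular Lagrangian, of any signature, then $\kappa=1$.
Indeed, $(x,p)\mapsto(x,y_h/h)$ is then a smooth family whose value at $h=0$ is
the local diffeomorphism $\mathcal FH$.

\subsection{The case of a fiberwise convex Hamiltonian}

Suppose that $H$ is convex on the fibers near $\mu_0$, so that $\cH_{pp}\geq0$.
Along the extremal issuing from $\mu$, let $\xi(t)$ solve the adjoint equation
$\dot\xi=-\cH_{py}^T\xi$, and put $|\xi|_t^2=\xi^T\cH_{pp}\xi$. We define the
decreasing sequence of subspaces
\[
V_j(\mu)=\{\xi(0)\;\mid\;|\xi(t)|_t=O(t^j)\},\qquad j\geq0 .
\]
The \emph{index} of $H$ at $\mu_0$ is the least $k$ such that $V_k(\mu_0)=0$. Its
finiteness is a Kalman rank condition. A point of finite index is
\emph{equiregular} if every $\dim V_j$ is constant near it.

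\begin{lemma}\label{lower}
We have $V_j(\mu)=\{\xi\mid\xi^TR(t)\xi=O(t^{2j})\}$. If $j\geq1$ and $Z$ is a
subspace with $Z\cap V_j(\mu_0)=0$, then there is $c_0>0$ such that, for $\mu$
near $\mu_0$,
\begin{equation}\label{low}
\xi^TW_h(\mu)\xi\geq c_0h^{2j-1}|\xi|^2,\qquad\xi\in Z .
\end{equation}
\end{lemma}

\begin{proof}
The curve $\hat\xi=\sA^{-T}\xi(0)$ satisfies
$|\hat\xi|_t^2=\xi(0)^TR(t)\xi(0)$ and
\[
\dot{\hat\xi}=-\cH_{py}^T\hat\xi-(\sC\sA^{-1})^T\cH_{pp}\hat\xi .
\]
Also $|\cH_{pp}v|\leq C|v|_t$ for every $v$. If one of $|\xi|_t$, $|\hat\xi|_t$
is $O(t^j)$, Gronwall's inequality therefore gives $\hat\xi-\xi=O(t^{j+1})$, so
the other one is also $O(t^j)$. This proves the first claim.

For a unit vector $\xi\in Z$, let $P$ be the Taylor polynomial of degree $2j-2$
of $\phi(t)=\xi^TR(t)\xi$. Since $\phi\geq0$ for both signs of $t$, $P=0$ would
imply $\phi=O(t^{2j})$. By compactness, the largest coefficient of $P$ is
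therefore bounded away from zero, uniformly in $\xi$ and in $\mu$ near $\mu_0$.
All norms on polynomials of degree at most $2j-2$ are equivalent. Rescaling
$[0,h]$ to $[0,1]$, we get $\int_0^h|P|\geq c_1h^{2j-1}$ with $c_1>0$. Finally,
$\int_0^h\phi=\int_0^h|\phi|\geq\int_0^h|P|-Ch^{2j}$.
\end{proof}

The proof also shows that $\dim V_j$ is upper semicontinuous. Thus the
equiregular points are open and dense among the points of finite index.

\begin{theorem}\label{convexity}
Let $H$ be fiberwise convex, of index $k$ at $\mu_0$. Then:
\begin{enumerate}
\item For all small $h$, $\exp_h$ is a diffeomorphism of $U$ onto an open set. In
particular, $\Le$ exists.
\item $\|J_h\|_{C^0}=O(h^{1-2k})$ and $\|J_h\|_{C^1}=O(h^{2-3k})$.
\item If $\mu_0$ is equiregular, then $H$ has pole order $2k-1$ at $\mu_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{low}, $W_h\geq c_0h^{2k-1}I$, so $\exp_h$ is a local
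diffeomorphism. For fixed $x$, the map $p\mapsto p_h$ is $C^1$-close to the
identity. Hence we may regard $y_h$ as a function of $p_h$ on a fixed ball, and
its derivative is $\sB\sD^{-1}$. Since $|W_h\xi|^2\leq\|W_h\|\,\xi^TW_h\xi$ and
$\|W_h\|=O(h)$, Lemma \ref{gramian} gives $\sD^T\sB\geq\frac12W_h$. So
$\sB\sD^{-1}$ is positive definite, and $y_h$ is injective on the ball.

(ii) By \eqref{J}, it suffices to estimate $W_h^{-1}$, and the $C^0$ bound is
\eqref{low}. For a fixed vector $z$, the function $\phi(\mu)=z^TW_h(\mu)z$ is
nonnegative and $\|\phi\|_{C^2}\leq Ch|z|^2$. Glaeser's inequality \cite{Gl}
states that a nonnegative function on a ball satisfies
$|d\phi|^2\leq C\|\phi\|_{C^2}\,\phi$ on a smaller ball. Apply it at $\mu$ with
$z=W_h^{-1}(\mu)v$ and $|v|=1$. Both $|z|$ and $\phi(\mu)=v^TW_h^{-1}v$ are
$O(h^{1-2k})$. Thus, for any partial derivative $\partial$,
\[
|v^T\partial(W_h^{-1})v|=|z^T(\partial W_h)z|
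\leq Ch^{1/2}|z|\,\phi(\mu)^{1/2}=O(h^{2-3k}).
\]
This suffices, because $\partial(W_h^{-1})$ is symmetric.

(iii) $V_{i+1}$ is the kernel of the semidefinite form $R^{(2i)}(0)$ on $V_i$. By
induction, the $V_i$ are smooth subbundles. Choose a smooth frame $e_a$ with
weights $w_a\in\{0,\dots,k-1\}$ such that $V_i$ is spanned by the $e_a$ with
$w_a\geq i$. By the Cauchy-Schwarz inequality,
$e_a^TR(t)e_b=Q_{ab}t^{w_a+w_b}+O(t^{w_a+w_b+1})$ for some matrix $Q\geq0$.
Therefore, in this frame,
\begin{equation}\label{frame}
W_h=h\,\Delta_h\hat W_h\Delta_h,\qquad\Delta_h=\operatorname{diag}(h^{w_a}),\qquad
\hat W_0=\int_0^1\Delta_sQ\Delta_s\,ds,
\end{equation}
where $\hat W_h$ is a smooth family.

We claim that $\hat W_0$ is positive definite. For $n\neq0$, the lowest
coefficient of the nonnegative polynomial $s\mapsto n^T\Delta_sQ\Delta_sn$ is the
value of $Q$ on the nonzero part of $n$ of lowest weight $w$. This part lies in
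$V_w\setminus V_{w+1}$, so the coefficient is positive, and the claim follows.
Thus $h^{2k-1}W_h^{-1}$ is a smooth family, and its block of weight $k-1$ is
positive definite at $h=0$.
\end{proof}

\section{Variational error analysis}\label{sec4}

\subsection{The general case}

First of all, we compare two discrete systems at a fixed step size. No
Hamiltonian appears in the next result. We write points of $T^*G$ as
$(g,\varpi)$, with $g=(x,y)$ and $\varpi=(u,p)$.

\begin{proposition}\label{comparison}
Let $U'$ be a smaller ball concentric with $U$. There exist $\delta_0,C>0$ with
the following property. For $i=0,1$, let $\lambda^i=(g^i,\varpi^i)$ and $S^i$ be
smooth on $U$, with $(\lambda^i)^*\theta=dS^i$ and
$\|\lambda^i-\te\|_{C^1}\leq\delta\leq\delta_0$. Put
\[
\eta=g^1-g^0,\quad\sigma=S^1-S^0,\quad K=\langle\te,\eta\rangle-\sigma,\quad
\cE=\|\eta\|_{C^1}+\|d\sigma\|_{C^0}.
\]
Then the maps $\Lambda^i=\lambda^i\circ(\ta\circ\lambda^i)^{-1}$ are defined on
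$U'$, and there
\[
|\Lambda^1-\Lambda^0|\leq C\cE,\qquad
|\Lambda^1-\Lambda^0-K^\sharp|\leq C\delta\,(\cE+\|dK\|_{C^1}).
\]
\end{proposition}

\begin{proof}
Put $\zeta=\varpi^1-\varpi^0$ and consider
\[
\ell:[0,1]\times U\to T^*G,\qquad
\ell(s,\cdot)=(g_s,\varpi_s)=(g^0+s\eta,\varpi^0+s\zeta).
\]
Below, $d$ is the differential on $U$. From $\varpi^i\cdot dg^i=dS^i$ we obtain
\begin{align*}
\varpi_s\cdot dg_s&=d(S^0+s\sigma)-s(1-s)\,\zeta\cdot d\eta,\\
d\sigma&=\varpi_s\cdot d\eta+\zeta\cdot dg_s+(1-2s)\,\zeta\cdot d\eta .
\end{align*}
Now $\ell^*\omega=dg_s\wedge d\varpi_s+ds\wedge(\eta\cdot d\varpi_s-\zeta\cdot
dg_s)$. Using the differential of the first identity, and then the second one,
we deduce that
\begin{align}
\ell^*\omega&=s(1-s)\,d\zeta\wedge d\eta
+ds\wedge\big(d(\varpi_s\cdot\eta-\sigma)+(1-2s)\,\zeta\cdot d\eta\big)\notag\\
&=ds\wedge dK+O(\delta\cE).\label{isotropic}
\end{align}
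The point is that each term containing $\zeta$ also contains $\eta$. Note also
that $dK=O(\cE)$.

The maps $\ta\circ\ell(s,\cdot)$ are $O(\delta)$-close to the identity in $C^1$,
and their $s$-derivative is $O(\delta)$. For small $\delta_0$, they have inverses
$\chi_s$ on $U'$, with
\[
\chi_s=\mathrm{id}+O(\delta)\ \text{ in }C^1,\qquad\partial_s\chi_s=O(\delta).
\]
Put $\Lambda^s=\ell(s,\chi_s(\cdot))$. Fix $\nu\in U'$ and let
$w=\partial_s\Lambda^s(\nu)$. Since $\ta\circ\Lambda^s=\mathrm{id}$, we have
$T\ta(w)=0$. Moreover, by \eqref{isotropic},
\[
\omega(w,T\Lambda^s(v))=\ell^*\omega(\partial_s+\partial_s\chi_s,T\chi_s(v))
=d_{\chi_s(\nu)}K(v)+O(\delta\cE)|v| .
\]
The linear map $w\mapsto\big(T\ta(w),\omega(w,T\Lambda^s(\cdot))\big)$ is
$O(\delta)$-close to the map obtained on replacing $\Lambda^s$ by $\te$. The
latter is invertible. Indeed, $\te$ is Lagrangian, so an element of the kernel
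has the form $w=T\te(v)$, and then $v=T\ta(w)=0$.

It follows that $w=O(\cE)$. Comparing with \eqref{sharp}, we also get
\[
w=K^\sharp(\nu)+O\big(\delta\cE+|d_{\chi_s(\nu)}K-d_\nu K|\big).
\]
Integration over $s\in[0,1]$ gives both estimates.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be any Hamiltonian on $A^*G$, let $(\lambda_h,S_h)$ be a consistent
discrete system and let $r\geq0$.
\begin{enumerate}
\item If the system has variational order $r$, then its integrator is defined on
a fixed neighborhood of $\mu_0$ and has order $r$.
\item If $\lambda_h$ is a smooth family and
\[
\pi\circ\lambda_h=\exp_h+h^{r+1}Y+O(h^{r+2}),\qquad
S_h=S^e_h+h^{r+1}E+O(h^{r+2}),
\]
then, with $K=\langle\te,Y\rangle-E$,
\[
\Lambda_h=\lambda^e_h+h^{r+1}K^\sharp+O(h^{r+2}),\qquad
\tilde F_h=\Phi^H_h+h^{r+1}X_K+O(h^{r+2}).
\]
\item Conversely, if $\lambda_h$ is a smooth family and the integrator has order
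$r$, then the reparametrized system $(\Lambda_h,S_h\circ\varphi_h^{-1})$ has
variational order $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{comparison} to $\lambda^0=\lambda^e_h$ and
$\lambda^1=\lambda_h$. By \eqref{exact}, $\Lambda^0=\lambda^e_h$. We have
$\delta\to0$ and $\cE=O(h^{r+1})$, which gives (i). For smooth families,
$\delta=O(h)$ and the expansions may be differentiated. So the second estimate
and \eqref{sharp} give (ii). Finally, (iii) follows from
$d(S_h\circ\varphi_h^{-1})=\Lambda_h^*\theta$ and \eqref{exact}.
\end{proof}

The Poisson map $\tilde F_h$ may be more accurate than $\Lambda_h$. For instance,
on an abelian Lie group it is always exact. Casimir functions account for the
whole difference.

\begin{corollary}
Let $\lambda_h$ be a consistent smooth family. Then
$\tilde F_h=\Phi^H_h+O(h^{r+1})$ if and only if there are local Casimir functions
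$C_0,\dots,C_{r-1}$ such that the integrator has order $r$ for the Hamiltonian
$H_h=H+\sum_{i<r}h^iC_i$.
\end{corollary}

\begin{proof}
Since $\Phi^{H_h}=\Phi^H$, the condition is sufficient. For necessity, note that
the proof of Theorem \ref{main} applies equally to $H_h$. Suppose that the
integrator has order $i<r$ for some $H_h$ of this form, which is clear for
$i=0$. By parts (iii) and (ii), its leading error is $h^{i+1}K^\sharp$ for some
function $K$, and the hypothesis gives $X_K=0$. Adding $h^iK$ to $H_h$ changes
$\lambda^e_h$ by $h^{i+1}K^\sharp+O(h^{i+2})$. This raises the order to $i+1$.
\end{proof}

\subsection{The particular case of a discrete Lagrangian function}

Suppose now that $\Le$ exists. As in \cite{MMM,PC}, a discrete Lagrangian $L_h$
is a \emph{discretization of order $r$} if
\[
f_h=(L_h-\Le)\circ\exp_h
\]
is a smooth family and $f_h=O(h^{r+1})$. Here the additive constant is chosen so
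that $f_h(\mu_0)=0$. The associated discrete system has variational order $r$,
and
\begin{equation}\label{lambda}
\lambda_h=dL_h\circ\exp_h=\lambda^e_h+J_h^T\,df_h,\qquad
\varphi_h=\F^-L_h\circ\exp_h .
\end{equation}
We no longer assume that it is consistent or that $L_h$ is regular.

\begin{theorem}\label{threshold}
Let $H$ have pole order $\kappa$ at $\mu_0$, and let $r\geq1$.
\begin{enumerate}
\item If $r\geq\kappa$, then every discretization $L_h$ of order $r$ is regular,
and its integrator is a smooth family of order $r$. If
$f_h=h^{r+1}E+O(h^{r+2})$, then
\begin{gather*}
\tilde F_h=\Phi^H_h-h^{r+1}X_E+O(h^{r+2}),\\
\exp_h^{-1}\circ F_{L_h}\circ\exp_h=\Phi^H_h+O(h^{r+2-\kappa}).
\end{gather*}
\item Conversely, if $r\geq\kappa$ and the graph of $dL_h$ contains a smooth
family of sections $\Lambda_h=\lambda^e_h+O(h^{r+1})$ of $\ta$, then $L_h$ is a
discretization of order $r$.
\item If $r<\kappa$, then \textup{(i)} fails. More precisely, there is a
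discretization of order $r$, regular at $\exp_h(\mu_0)$, such that
$T_{\mu_0}\Lambda_h$ is unbounded as $h\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{lambda}, $\lambda_h-\lambda^e_h$ is $h^{r+1-\kappa}$ times a smooth
family. So $\lambda_h$ is a consistent smooth family, $L_h$ is regular, and
Theorem \ref{main} applies with $Y=0$. For the last formula, note that
$\exp_h^{-1}\circ F_{L_h}\circ\exp_h=\varphi_h^{-1}\circ\tilde F_h\circ\varphi_h$.
The smooth families $\varphi_h=\mathrm{id}+O(h^{r+1-\kappa})$ and
$\Phi^H_h=\mathrm{id}+O(h)$ commute up to $O(h^{r+2-\kappa})$, and the formula
follows.

(ii) Write $\pi\circ\Lambda_h=\exp_h+h^{r+1}Y_h$ and consider the equation
\[
\partial_s\chi=h^{r+1}J_h(\chi)\,Y_h(\mu),\qquad\chi(0)=\mu .
\]
Its right-hand side is smooth up to $h=0$ and is $O(h)$. So $\chi_h(\mu)=\chi(1)$
is a smooth family with $\chi_0=\mathrm{id}$, and
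$\exp_h\circ\chi_h=\pi\circ\Lambda_h$. Therefore
$dL_h\circ\exp_h=\Lambda_h\circ\chi_h^{-1}$ is a consistent smooth family, and
$f_h$ is a smooth family with $f_0=0$. If $f_h=h^{i+1}E+O(h^{i+2})$ with $i<r$,
then Theorem \ref{main}(ii) gives $E^\sharp=0$. Hence $dE=0$, and $E=0$ by our
normalization. Thus $f_h=O(h^{r+1})$.

(iii) By \eqref{J}, $h^\kappa W_h^{-1}(\mu_0)$ tends to a nonzero symmetric
matrix $W_*$. Choose $z$ with $z^TW_*z\neq0$. Put $l(x,p)=z\cdot(p-p(\mu_0))$ and
define $L_h$ by
\[
f_h=\tfrac12\,b(h)\,h^\kappa\,l^2,
\]
where $b$ is a smooth function to be chosen. This is a discretization of order
$\kappa-1$, hence also of order $r$.

By \eqref{J}, the $p$-component of $J_h^Tdf_h$ is
$b\,l\,h^\kappa\sA^{-T}W_h^{-1}z$, and its $u$-component is obtained by applying
$-(\partial_xy_h)^T=O(h)$ to it. The map $\ta$ is linear in $(u,p)$ and sends
$(x,0,0,p)$ to $(x,p)$. So
\[
\varphi_h(x,p)=(x,p+b(h)\,l\,v_h(x,p)),
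\]
where $v_h$ is a smooth family, independent of $b$, with $v_0(\mu_0)=W_*z$. Take
\[
b(h)=\frac{h^{\kappa+1}-1}{z\cdot v_h(\mu_0)} .
\]
Then $\varphi_h(\mu_0)=\mu_0$. The derivative $T_{\mu_0}\varphi_h$ has
determinant $h^{\kappa+1}$, and $v=(0,v_h(\mu_0))$ is an eigenvector with that
eigenvalue. So $L_h$ is regular at $\exp_h(\mu_0)$. Since
$\|J_h\|=O(h^{-\kappa})$, there is $c_0>0$ such that
\[
|T_{\mu_0}(\pi\circ\Lambda_h)v|=h^{-\kappa-1}|T_{\mu_0}\exp_h(v)|\geq c_0h^{-1}.
\qedhere
\]
\end{proof}

\begin{remark}
For $\kappa=1$, the last formula in (i) is Theorem 5.7 of \cite{MMM}, with the
evolution operators read through the exact retraction. For $\kappa>1$ the
discrete Legendre transformations may lose $\kappa$ powers of $h$, but the
Hamiltonian evolution operator loses none.
\end{remark}

For convex Hamiltonians we can also treat the points which are not equiregular.

\begin{theorem}\label{convex-order}
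Let $H$ be fiberwise convex, of index $k$ at $\mu_0$. Every discretization of
order $r\geq3k-2$ is regular, and its integrator has order $r$. For each $k\geq2$
there is such an $H$ for which this statement fails with $r=3k-3$. If $\mu_0$ is
equiregular, then Theorem \ref{threshold} applies with $\kappa=2k-1$.
\end{theorem}

\begin{proof}
By \eqref{lambda} and Theorem \ref{convexity}(ii),
$\|\lambda_h-\lambda^e_h\|_{C^1}=O(h^{r+3-3k})$. So the system is consistent,
$L_h$ is regular, and Theorem \ref{main}(i) applies. The counterexample is given
in Section \ref{nonequi}. The last claim is Theorem \ref{convexity}(iii).
\end{proof}

\subsection{The particular case of discrete constraints}

We say that a constrained system $(\cN_h,L_h)$ has \emph{order $r$} at $\mu_0$ if
$\Sigma_h$ contains a smooth family of sections $\Lambda_h=\lambda^e_h+O(h^{r+1})$
of $\ta$ over a neighborhood of $\mu_0$.

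\begin{theorem}\label{barrier}
Let $H$ be fiberwise convex and let $j\geq1$.
\begin{enumerate}
\item If $\cN_h$ has codimension $c$ and $(\cN_h,L_h)$ has order $r\geq2j-1$ at
$\mu_0$, then $c\leq\dim V_j(\mu_0)$.
\item If $\mu_0$ is equiregular, then there is a constrained system of
codimension $\dim V_j(\mu_0)$ and order $2j$ at $\mu_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $\Lambda_h$ is a section of $\ta$, the map $\pi\circ\Lambda_h$ has the
form $(x,p)\mapsto(x,\bar y_h)$. It takes values in $\cN_h$, so the kernel of
$\partial_p\bar y_h(\mu_0)$ has dimension at least $c$. Suppose that
$c>\dim V_j(\mu_0)$, and fix a complement $Z$ of $V_j(\mu_0)$. Then the kernel
contains a unit vector $\xi\in Z$. As $\partial_p\bar y_h=\sA W_h+O(h^{r+1})$, we
get $\xi^TW_h\xi=O(h^{2j})$. This contradicts \eqref{low}.

(ii) The construction is given in Appendix \ref{appendix}.
\end{proof}

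\subsection{Example: Higher-order Lagrangians}

Let $L(q,\dot q,\dots,q^{(k)})$ be a Lagrangian on $\R^n$ whose Hessian in
$q^{(k)}$ is positive definite. Let $G$ be the pair groupoid of $T^{(k-1)}\R^n$.
The Ostrogradsky Hamiltonian is
\[
H=\sum_{i=0}^{k-2}p_i\cdot q^{(i+1)}+H_0(q,\dots,q^{(k-1)},p_{k-1}),
\]
where $H_0$ is the Legendre transform of $L$ in $q^{(k)}$. The seminorm $|\xi|_t$
is comparable to $|\xi_{k-1}|$. The adjoint equation is
$\dot\xi_i=-\xi_{i-1}-\Theta_i(t)\xi_{k-1}$ for certain matrices $\Theta_i$, with
$\xi_{-1}=0$. Hence $V_j=\{\xi_{k-1}=\dots=\xi_{k-j}=0\}$. Every point is
equiregular of index $k$, and $\kappa=2k-1$.

\medskip
\noindent{\bf Hermite discretizations.}
Take the polynomial of degree $2k-1$ with the given $(k-1)$-jets at $0$ and $h$.
Let $L_h$ be its action, computed with a quadrature rule of order at least $2k$.
The interpolant of an extremal depends smoothly on $(h,t,\mu)$, and the first $k$
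derivatives of the interpolation error are $O(h^k)$. The first variation of the
action vanishes on this error. So $L_h$ is a discretization of order
$2k>\kappa$, and its integrator has order $2k$.

\medskip
\noindent{\bf Convergence to the wrong flow.}
For $L=\frac12\ddot q^2$ we have $H=vp_q+\frac12p_v^2$ and $\kappa=3$. Put
\[
a=\frac{v_1-v_0}{h},\qquad d=q_1-q_0-\frac h2(v_0+v_1).
\]
Then $\Le=\frac h2a^2+6d^2/h^3$ and $d\circ\exp_h=h^3p_q/12$. The regular
discrete Lagrangian
\[
L_h=\frac h2a^2+\frac{d^2}{2h}\qquad\text{satisfies}\qquad
(L_h-\Le)\circ\exp_h=\Big(\frac{h^5}{288}-\frac{h^3}{24}\Big)p_q^2,
\]
so it is a discretization of order two. However, $L_h$ is also the midpoint
discretization of the regular Lagrangian $\frac12\dot v^2+\frac12(\dot q-v)^2$.
Therefore its integrator converges to the flow of $H+\frac12p_q^2$, and not to
that of $H$. Thus, in Theorem \ref{main}, regularity of $L_h$ cannot replace
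consistency.

\subsection{Example: Vakonomic systems with linear constraints}

Let $\cD\subset AG$ be a vector subbundle and let $L:\cD\to\R$ have positive
definite fiber Hessian. The normal vakonomic extremals are governed by
$H(\mu)=H_\cD(\mu|_\cD)$, where $H_\cD$ is the Legendre transform of $L$. This
includes sub-Riemannian geodesics.

Let $X_i$ be a local basis of $\cD$, and write $\mathcal FH(\mu)=a^iX_i$. The
seminorm $|\xi|_t$ is comparable to $\sum_l|\langle\xi,\overleftarrow{X_l}\rangle|$.
Modulo the functions $\langle\xi,\overleftarrow{X_i}\rangle$, the adjoint equation
gives
\[
\frac d{dt}\langle\xi,\overleftarrow{X_l}\rangle
=a^i\langle\xi,[\overleftarrow{X_i},\overleftarrow{X_l}]\rangle .
\]
Hence $V_1$ is the annihilator $\cD^\circ$, and
\[
V_2(\mu)=\{\xi\in\cD^\circ\;\mid\;a^i\langle\xi,[\![X_i,X_l]\!]\rangle=0
\text{ for all }l\}.
\]
For instance, a contact sub-Riemannian structure has $\kappa=3$ wherever
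$H\neq0$.

\begin{corollary}
Suppose that the bracket of two sections of $\cD$ does not belong to $\cD$ at the
base point of $\mu_0$. Then no constrained system with $\dim\cN_h=\dim\cD$ has
order three at $\mu_0$.
\end{corollary}

\begin{proof}
The codimension of $\cN_h$ is $\dim V_1$. When $\mu$ varies near $\mu_0$ in its
fiber, $(a^i)$ fills an open set. So $V_2(\mu)\neq V_1$ for some $\mu$ arbitrarily
close to $\mu_0$. Apply Theorem \ref{barrier}(i) at $\mu$, with $j=2$.
\end{proof}

In \cite[Section 6]{MMM} it is proposed to take as $\cN_h$ the image of the
constraint under the exponential map of a regular unconstrained Lagrangian,
together with the exact discrete Lagrangian of the latter. This submanifold has
the dimension of $\cD$. So, under the hypothesis of the corollary, that system is
not exact and has order at most two.

\subsection{Example: A Hamiltonian which is not equiregular}\label{nonequi}

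Let $k\geq2$, let $G$ be the pair groupoid of $\R^2$, and take
\[
H=\tfrac14p_1^4+\tfrac12p_2^2-(k-1)q_1q_2^{k-2},\qquad\mu_0=(0,0;0,1).
\]
We use the coordinates $x=q(0)$, $y=q-x$. Along the extremal issuing from
$\mu_0$, we have $p_1(t)=t^{k-1}+O(t^k)$. Since $\cH_{py}=0$ and
$\cH_{pp}=\operatorname{diag}(3p_1^2,1)$, the index is $k$.

From $\dot\sA=\cH_{pp}\sC$, the first row of $\sA$, and hence that of $\sA^{-1}$,
is $(1,0)+O(t^{2k-1})$. Also $\partial p_1(t)/\partial p_1(0)=1+O(t)$. So, at
$\mu_0$, the entries of $W=W_h$ satisfy
\[
W_{11}\sim\frac{3h^{2k-1}}{2k-1},\qquad W_{12}=O(h^{2k}),\qquad W_{22}\sim h,
\qquad\partial_{p_1}W_{11}\sim\frac{6h^k}{k}.
\]
The columns $z_1,z_2$ of $W^{-1}$ then satisfy
\[
(z_1)_1\sim\tfrac{2k-1}{3}h^{1-2k},\qquad(z_1)_2=O(1),\qquad z_2=O(h^{-1}).
\]

Consider the discretization of order $3k-3$ defined by $f_h=b\,h^{3k-2}p_1$, with
$b$ constant. When the final point is fixed, the derivative of the initial
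momentum with respect to the initial point is $-\sB^{-1}\sA=-W^{-1}$. Thus
\[
\varphi_h(q,p)=(q,p+b\,h^{3k-2}z_1).
\]
Its Jacobian determinant is $\det(I-b\mathsf M)$, where
$\mathsf M_{il}=h^{3k-2}z_i^T(\partial_{p_l}W)z_1$. We have $\partial W=O(h)$.
So, at $\mu_0$, the second row of $\mathsf M$ is $O(h^{k-1})$ and
\[
\mathsf M_{11}\to\gamma=\frac{2(2k-1)^2}{3k}.
\]
The entry $\mathsf M_{12}$ is bounded, by Theorem \ref{convexity}(ii). For
$b=2/\gamma$, the determinant at $\mu_0$ therefore tends to $-1$. At any fixed
point with $p_1\neq0$ the pole order is one, and the determinant tends to $1$.
Hence it vanishes somewhere in $U$ for all small $h$. So $L_h$ is not regular on
$\exp_h(U)$, however small $U$ is. This completes the proof of Theorem
\ref{convex-order}.

\section{Conclusions and future work}

Regularity of the Lagrangian is not needed to pass from the accuracy of the
action to the accuracy of a consistent integrator. Its role in the classical
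theorem is to make consistency automatic for every $r\geq1$. For degenerate
systems this happens above a threshold, which we have determined. Two problems
remain open.

$\bullet$ {\bf Nonconvex Hamiltonians at singular points.} If $H$ is not convex
and has no pole order at $\mu_0$, then \eqref{lambda} and Theorem \ref{main}
still give the sufficient condition $h^{r+1}\|J_h\|_{C^1}\to0$. We do not know
the optimal threshold in this case.

$\bullet$ {\bf Nonholonomic systems.} The identity $\lambda_h^*\theta=dS_h$ fails
for Lagrange-d'Alembert dynamics, so our results do not apply to it. A version of
Proposition \ref{comparison} which includes the work of the constraint forces
would be needed.

\appendix
\section{Proof of Theorem \ref{barrier}(ii)}\label{appendix}

If $V_j=0$, we take $\Le$ itself. Otherwise, put $c=\dim V_j$ and $m=2j+1$.
Choose linear coordinates $p=(p',p'')$ such that $Z=\{p''=0\}$ is a complement of
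$V_j(\mu)$ for all $\mu\in U$. Define
\[
\mathcal T=\{\mu\in U\mid p''=p''(\mu_0)\},\qquad\cN_h=\exp_h(\mathcal T),\qquad
L_h=\Le|_{\cN_h}.
\]
By Theorem \ref{convexity}, $\cN_h$ is a submanifold of codimension $c$. We will
parametrize an open part of $\Sigma_h$ so that Theorem \ref{main} applies.

\medskip
\noindent{\bf Step 1. Approximate null vectors.}
For $\zeta\in\R^c$, let $\xi_\zeta(h,\mu)$ be the vector such that
$\xi_\zeta''=\zeta$ and $W_h\xi_\zeta$ annihilates $Z$. For $i\leq j$ we have
$V_i=(V_i\cap Z)\oplus V_j$. So we may choose the frame in \eqref{frame} with
$e_a\in Z$ whenever $w_a<j$. Split the components $n$ of $\xi_\zeta$ into $n_1$,
of weight less than $j$, and $n_2$. The part $n_2$ is determined by $\zeta$ and
does not depend on $h$. In block notation, the condition on $\xi_\zeta$ is
\[
\Delta_1n_1=-\hat W_{11}^{-1}\hat W_{12}\Delta_2n_2 .
\]
Since $\Delta_2=O(h^j)$, it follows that $\xi_\zeta$ is a smooth family and that
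$\Delta_hn=O(h^j)$. The components of $W_h\xi_\zeta$ of weight less than $j$
vanish, and the others are $h^{1+w_a}(\hat W_h\Delta_hn)_a$. Hence
\begin{equation}\label{null}
W_h\xi_\zeta=O(h^m).
\end{equation}

\medskip
\noindent{\bf Step 2. At $h=0$, the integral curves of $\xi_\zeta$ are straight.}
We adapt the classical argument for the kernel of a Hessian (see Hartman,
Nirenberg \cite{HN}). Fix $x$ and $\zeta$, and use $p_h$ as the variable. The
matrix $\sB\sD^{-1}$ is symmetric, so $y_h$ is the gradient of a smooth family
$\Psi$. By \eqref{null}, the vector field $b=\sD\xi_\zeta$ satisfies
$\Psi''b=O(h^m)$.

Differentiate this in a direction $v$ and pair the result with $b$. By the
symmetry of $\Psi''$, we get $\Psi'''(v,b,b)=O(h^m)$. Now differentiate it in the
direction $b$. By the symmetry of $\Psi'''$, we get $\Psi''\partial_bb=O(h^m)$.
Thus $\eta=\sD^{-1}\partial_bb$ satisfies $W_h\eta=O(h^m)$.

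The vector $z=\eta-\xi_{\eta''}$ lies in $Z$ and also satisfies $W_hz=O(h^m)$. By
\eqref{low}, $z=O(h^2)$. At $h=0$ we have $\eta=\partial_{\xi_\zeta}\xi_\zeta$,
and so $\eta''=0$, because $\xi_\zeta''$ is constant. Therefore
$\partial_{\xi_\zeta}\xi_\zeta=0$ at $h=0$.

\medskip
\noindent{\bf Step 3. The parametrization.}
For $\nu\in\mathcal T$ and small $\zeta$, let $\gamma_h(\nu,\zeta)$ be the image
of $\nu$ under the time one flow of the vertical vector field
$\xi_\zeta(h,\cdot)$. By Step 2, $\gamma_0(\nu,\zeta)=\nu+\xi_\zeta(0,\nu)$. This
map is a local diffeomorphism at $(\mu_0,0)$. Define
\[
\hat\lambda_h(\nu,\zeta)=\lambda^e_h(\nu)+
\big(0,\,0,\,-(\partial_xy_h)^T\sA^{-T}\xi_\zeta,\ \sA^{-T}\xi_\zeta\big),
\qquad\hat S_h(\nu,\zeta)=S^e_h(\nu),
\]
where all the coefficients are evaluated at $\nu$. The tangent vectors to $\cN_h$
are $(v,\partial_xy_h\,v+\sA W_hz)$, with $z\in Z$. The added covector
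annihilates them, so $\hat\lambda_h$ takes values in $\Sigma_h$. Moreover,
$\hat\lambda_0=\te\circ\gamma_0$. Thus
$(\hat\lambda_h\circ\gamma_h^{-1},\hat S_h\circ\gamma_h^{-1})$ is a consistent
discrete system, given by smooth families.

Finally, the derivatives of $y_h$ and $S^e_h$ along $\xi_\zeta$ are
$\sA W_h\xi_\zeta$ and $p_h\cdot\sA W_h\xi_\zeta$. Both are $O(h^m)$, by
\eqref{null}. So the values of $(\exp_h,S^e_h)$ at $\nu$ and at
$\gamma_h(\nu,\zeta)$ differ by $O(h^{2j+1})$. The system has variational order
$2j$, and Theorem \ref{main} shows that it has order $2j$. \qed

\end{document}
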